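# Chronodynamics to all orders in its coupling: screening and runaway of the nonunitary time evolution

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chronodynamics is a nonunitary modification of quantum dynamics suggested by the time–temperature analogy. Its consequences have so far been derived in the lowest order of its coupling constant $g$. We reduce its equations exactly to one scalar equation for the norm of the state vector, and prove that this equation has a unique global solution for every $g$. For a sample of probe particles near an accelerator, the outcome depends on the length constant $\lambda$ of the model. For large $\lambda$ the sample screens the field, and its loss of particles has a ceiling independent of $g$. For small $\lambda$, in the covariant version, the norm runs away to zero for every $g>0$. The known estimate $g^2\lambda\lesssim10^{-38}$ to $10^{-40}$ cm fails in the first case and is strengthened by an exponentially small factor in the second. Corresponding results are proved for a later variant of the model.

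PACS numbers: 11.10.Lm, 11.90.+t, 12.90.+b

## 1. Introduction

The substitution $1/kT\to it/\hbar$ turns the Gibbs operator into the time-evolution operator [1]. Królikowski proposed to read this as a physical duality, so that unitary evolution would admit small departures just as thermal equilibrium does [2,3]. In his model, called chronodynamics, local changes of particle number excite a classical tachyonic field, and this field gives the state vector an energy width.

In Ref. [3] he derived, in the lowest perturbative order, a modified optical theorem and a slow loss of particles from a sample placed near an accelerator. Requiring this loss to stay below $10^{-2}$ to $10^{-4}$ in a month, he obtained

$$g^2\lambda\lesssim(10^{-38}\ \text{to}\ 10^{-40})\ \text{cm}$$

for the covariant version of the model, with $\lambda$ anywhere between the Planck length and the size of the Universe. A later variant with a different width [4] was also worked out in the lowest order. We know of no treatment of either model beyond that order.

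The lowest order omits a feedback. The norm multiplies the particle current, so a changing norm is itself a source of the field. In this note the feedback is kept exactly. For the parameters of Ref. [3], the true expansion parameter turns out to be $10^6$ to $10^8$.

Several tools are taken from elsewhere. The causal but unstable propagation of a tachyonic field is well known [5]. A Klein–Gordon field coupled through one spatial average was studied, with a positive squared mass and a different nonlinearity, in Ref. [6]. Our error estimate combines the positive-kernel method for Volterra equations [7] with the relative-entropy method [8].

## 2. Equations of chronodynamics to all orders

We put $\hbar=c=1$, write $g,\lambda$ for the constants $g_\Gamma,\lambda_\Gamma$ of Ref. [3], and set $\mu=1/2\lambda$. Time is counted from the initial instant $t_0$. For pure states the equations of the model are

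$$(\partial_t^2-\triangle-\mu^2)\chi=4\pi g\lambda\,(\partial\cdot j+\sigma_{\rm ex}),\tag{1}$$

$$i\dot\psi=(H-i\Gamma)\psi,\qquad j^a=\langle\psi|J^a|\psi\rangle_{\rm av},\qquad \Gamma=g\,w(t)\int d^3r\,\sqrt{j\cdot j}\;\chi .\tag{2}$$

Here $\sigma_{\rm ex}$ is the production rate density of any external source. The factor $4\pi$ is the normalization used for the numerical estimates of Ref. [3]; omitting it only rescales $g^2$.

The weight $w=w_0e^{-\nu t}$ covers both widths proposed there. The preferred covariant one, Eq. (46) of Ref. [3], has $w_0=1$, $\nu=0$. The other, Eq. (17) of Ref. [3], has $w_0=e^{-\mu t_0}$, $\nu=\mu$.

The retarded solution of $(\partial_t^2-\triangle-\mu^2)G=4\pi\delta^4$ is

$$G(t,r)=\frac{\delta(t-r)}{r}+\Theta(t-r)\,\frac{\mu I_1(\mu\sqrt{t^2-r^2})}{\sqrt{t^2-r^2}}\ \ge 0 .\tag{3}$$

We write $\hat f(z)=\int_0^\infty e^{-zt}f\,dt$. For ${\rm Re}\,z>\mu$, and by monotone convergence also for $z=\mu$,

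$$\hat G(z,r)=e^{-\zeta r}/r,\qquad \zeta=\sqrt{z^2-\mu^2},\quad {\rm Re}\,\zeta\ge0 .\tag{4}$$

As an operator on $L^2(\mathbb R^3)$, $G(t)=4\pi\sin(\omega t)/\omega$ with $\omega^2=-\triangle-\mu^2$. Thus $G(t)$ and $\dot G(t)$ are bounded and strongly continuous, with $G(0)=0$ and $\dot G(0)=4\pi$.

Since $\Gamma$ is a number, $\psi=\sqrt n\,\psi^{(0)}$, where $\psi^{(0)}$ is the normalized solution of the conventional state equation. The squared norm $n$ obeys $\dot n=-2\Gamma n$ and $n(0)=1$. We also use

$$u=1/n,\qquad m=1-n .$$

Let $j^{(0)}=(\rho,\vec\jmath\,)$ be the current of $\psi^{(0)}$, and let $s=\sqrt{j^{(0)}\cdot j^{(0)}}$. Then $j=nj^{(0)}$. With $\langle\,,\rangle$ denoting the $L^2$ product, Eq. (2) becomes

$$\dot u=2g\,w\,\langle s,\chi\rangle .\tag{5}$$

Let $\chi^{(1)}$ solve Eq. (1) with $j^{(0)}$ in place of $j$ and with the same initial data. Then $\Gamma^{(1)}=gw\langle s,\chi^{(1)}\rangle$ is the lowest-order width. We assume that $\Gamma^{(1)}$ is continuous, that $\rho,\dot\rho,{\rm div}\,\vec\jmath$ and $s$ are continuous functions of $t$ with values in $L^2$, and that $\langle s,\rho\rangle>0$ at all times.

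The sources of $\chi$ and $\chi^{(1)}$ differ by $\partial\cdot j-\partial\cdot j^{(0)}=-\partial_t(m\rho)-m\,{\rm div}\,\vec\jmath$. An integration by parts, using $m(0)=0$ and $G(0)=0$, gives

$$\chi(t)=\chi^{(1)}(t)-g\lambda\int_0^t d\tau\;m(\tau)\left[\dot G(t-\tau)\rho(\tau)+G(t-\tau)\,{\rm div}\,\vec\jmath(\tau)\right].\tag{6}$$

Inserting this into Eq. (5), we obtain the closed equation

$$\dot u(t)=2\Gamma^{(1)}(t)-2g^2\lambda\,w(t)\int_0^t d\tau\,L(t,\tau)\left[1-\frac1{u(\tau)}\right],\qquad u(0)=1,\tag{7}$$

where

$$L(t,\tau)=\left\langle s(t),\ \dot G(t-\tau)\rho(\tau)+G(t-\tau)\,{\rm div}\,\vec\jmath(\tau)\right\rangle .$$

Conversely, every positive solution of Eq. (7) defines, through Eq. (6) and $\psi=u^{-1/2}\psi^{(0)}$, a solution of Eqs. (1) and (2).

We now show that the norm can neither vanish nor blow up in a finite time. Once integrated, Eq. (7) is a Volterra equation with a continuous kernel and a nonlinearity that is locally Lipschitz for $u>0$. The contraction principle gives a unique positive solution on a maximal interval $[0,T)$.

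Suppose that $T<\infty$. The kernel is continuous and $L(T,T)=4\pi\langle s,\rho\rangle>0$. Hence, for some $t_1<T$, it is bounded below by a positive constant on $t_1\le\tau\le t\le T$. With $I(t)=\int_{t_1}^t d\tau/u$ and positive constants $c,C$, we get

$$-C+c\,I(t)\le\dot u(t)\le C\,[1+I(t)],\qquad t_1\le t<T .\tag{8}$$

So $u+Ct$ is nondecreasing, and $u$ has a limit in $[0,\infty]$ at $T$. If this limit were zero, we would have $u\le C(T-t)$. Then $I\to\infty$ and $\dot u\to+\infty$, which is impossible for a positive function tending to zero. The limit is therefore positive. It follows that $I$ and $\dot u$ are bounded, so the limit is finite and the solution continues past $T$. This contradicts maximality.

Thus, *for every $g>0$ and $\lambda>0$, the equations of chronodynamics are equivalent to Eq. (7), and have exactly one solution for all $t\ge0$, with $0<n(t)<\infty$.*

## 3. Consequences

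### *(i) Optical theorem*

In Ref. [3] the reaction matrix $\mathcal R$ is rescaled together with the state vector, so $\mathcal R=\sqrt n\,\mathcal R^{(0)}$ and $\sigma_{\rm tot}=n\,\sigma^{(0)}_{\rm tot}$. The conventional optical theorem then gives

$$\sigma_{{\rm tot}\,i}=\sqrt n\;\frac{(2\pi)^4}{\pi v_i}\,{\rm Im}\,\mathcal R_{ii},\tag{9}$$

where $n$ is the solution of Eq. (7) at the end of the observation. This is the all-order form of Eq. (28) of Ref. [3]. By Section 2, the correction factor is finite and nonzero for every finite observation time.

### *(ii) Screening of the particle loss*

Let $\psi$ describe a sample of $N$ particles at rest. Its density $\rho\ge0$ is static, bounded and of compact support, with $\vec\jmath=0$ and $s=\rho$. As in Eq. (37) of Ref. [3], its average particle number is $Nn(t)$.

A pointlike target at $\vec r_S$, outside the sample, has produced $Q(t)$ particles up to time $t$. Thus $\sigma_{\rm ex}=\dot Q\,\delta^3(\vec r-\vec r_S)$, and we assume $Q(0)=0$ and $0\le\dot Q\le{\rm const}$. The field vanishes before the accelerator is switched on. This initial condition selects the retarded field, rather than the standing wave used in Ref. [3].

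Let $D$ be the diameter of the set formed by the sample and the target. Define lengths $R,d\le D$ and dimensionless quantities $\alpha,q$ by

$$\frac1R=\frac1{N^2}\iint\frac{\rho(\vec r)\rho(\vec r\,')}{|\vec r-\vec r\,'|},\qquad \frac1d=\frac1N\int\frac{\rho(\vec r)}{|\vec r-\vec r_S|},\qquad \alpha=\frac{2g^2\lambda w_0N^2}{R},\qquad q=\frac{R\,Q}{d\,N}.\tag{10}$$

For a uniform ball, $R$ is $5/6$ of the radius and $d$ is the distance from its center to the target. Introduce also the nonnegative, locally bounded kernels

$$k(t)=\frac R{N^2}\iint\rho(\vec r)\,G(t,|\vec r-\vec r\,'|)\,\rho(\vec r\,'),\qquad \beta(t)=\frac dN\int\rho(\vec r)\,G(t,|\vec r-\vec r_S|).$$

With $*$ denoting convolution in time, Eq. (7) reads

$$\dot u=\alpha e^{-\nu t}\,\dot Y,\qquad Y=\beta*q-k*m .\tag{11}$$

The lowest order omits $k*m$. Hence the expansion parameter is $\alpha$, which contains $N^2$.

By Eq. (4), the transforms $K(\zeta)=\hat k(z)$ and $B(\zeta)=\hat\beta(z)$ are averages of $e^{-\zeta r}$ with respect to probability measures on $0\le r\le D$. They are entire in $\zeta$, and

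$$K(0)=B(0)=1,\qquad K'(0)=-R,\qquad B'(0)=-d .\tag{12}$$

Fourier transformation in space gives also

$$K(\zeta)=\int\frac{dP(\xi)}{\zeta^2+\xi^2},\qquad \int\frac{dP(\xi)}{\xi^2}=1 .\tag{13}$$

Here $dP=4\pi RN^{-2}|\tilde\rho(\vec\xi)|^2d^3\xi/(2\pi)^3$ is a finite positive measure.

Eq. (12) suggests replacing $k$ and $\beta$ by $\delta(t)$ for slow processes. We mark the solution of the resulting equation by a bar, so that $\dot{\bar u}=\alpha e^{-\nu t}(\dot q-\dot{\bar m})$. Equivalently,

$$\dot{\bar m}=\frac{\alpha e^{-\nu t}\bar n^2}{1+\alpha e^{-\nu t}\bar n^2}\;\dot q,\qquad\text{whence}\qquad 0\le\bar m\le q .\tag{14}$$

For $\nu=0$ this integrates to

$$1-\bar n=\frac{\alpha q}{\alpha+1/\bar n}.\tag{15}$$

The numerator $\alpha q=2g^2\lambda NQ/d$ is the lowest-order loss found in Ref. [3].

To justify this replacement for all couplings, consider a run of duration $T$ with $\mu T\le1$. Let $q\in C^5$ vanish for $t\le0$, and let the production rate vary on a time scale $\theta\le T$, in the sense that

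$$|q^{(j)}(t)|\le\frac{\varepsilon}{T}\,\theta^{1-j},\qquad j=1,\dots,5,\quad 0\le t\le T .\tag{16}$$

Put $\delta=(D/\theta)(1+D^2T/\theta^3)$. We shall prove that, *if $\varepsilon\le10^{-2}$ and $\varepsilon\delta\le10^{-6}$, then for both widths and every $g>0$*

$$\max_{0\le t\le T}|n(t)-\bar n(t)|\le10^6\,\varepsilon\,\delta\,\min(1,\alpha).\tag{17}$$

The proof has four steps. We choose units with $T=1$.

*First, we bound the derivatives of $\bar m$.* Write Eq. (14) as $\dot{\bar m}=\dot q\,\Sigma(b)$, where $\Sigma(b)=1/(1+e^{-b})$ and $b=\ln\alpha-\nu t+2\ln\bar n$. The first four derivatives of $\Sigma$ are bounded by $1/4$, and $\bar n\ge0.99$. We claim that

$$|\bar m^{(j)}|\le2^{j-1}\varepsilon\,\theta^{1-j},\qquad j=1,\dots,5.\tag{18}$$

This is clear for $j=1$. Suppose it holds up to some $j\le4$. The chain rule bounds $\theta^i|b^{(i)}|$, for $i\le j$, by $1.03,\ 0.05,\ 0.09,\ 0.17$ when $i=1,2,3,4$. Hence $|\partial_t^i\Sigma(b)|\le\theta^{-i}$, and the Leibniz rule gives Eq. (18) for $j+1$.

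*Second, we bound the error made in Eq. (11).* Let ${\rm Re}\,z\ge2$. Then $|\zeta|\le2|z|$, so $|K-1|$ and $|B-1|$ are at most $2D|z|$. In particular $|K|\ge1/2$ when $D|z|\le1/4$.

For $D|z|\ge1/4$, Eq. (13) and $\mu\le|z|/2$ give

$$|z|\,|K(\zeta)|\ \ge\ {\rm Re}\,[zK(\zeta)]={\rm Re}\,z\int\frac{|z|^2+\xi^2-\mu^2}{|z^2+\xi^2-\mu^2|^2}\,dP\ \ge\ \frac{24}{25}\,K(|z|).$$

By Eq. (13), $x^2K(x)$ increases for real $x>0$. Also $K(1/4D)\ge e^{-1/4}$. Thus $K(|z|)\ge e^{-1/4}(4D|z|)^{-2}$, and in both cases

$$|1/K(\zeta)|\le2+22D^2|z|^3 .$$

With $\ell=D^{2/3}$, it follows that the functions

$$\frac{B-1}{zK\,(1+\ell z)^3},\qquad \frac{K-1}{zK\,(1+\ell z)^3}\tag{19}$$

are analytic and bounded by $48D$ in the half-plane ${\rm Re}\,z\ge2$.

Continue $f=q$ and $f=\bar m$ beyond $t=1$ as $C^4$ solutions of $(1+\ell\partial_t)^3\ddot f=0$. By causality this changes nothing on $[0,1]$. The two functions $(1+\ell\partial_t)^3\ddot f$ are supported in $[0,1]$, and their transforms are $(1+\ell z)^3z^2\hat f$. By Eqs. (16) and (18), they are bounded by $4\varepsilon\delta/D$ and $64\varepsilon\delta/D$, respectively.

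Now define $\kappa(t)$ by $\kappa(0)=0$ and $z\hat\kappa=z[(B-1)\hat q-(K-1)\hat{\bar m}]/K$. The bound on the multipliers (19), with the Paley–Wiener and Plancherel theorems, shows that $\dot\kappa$ exists and

$$\|e^{-2t}\dot\kappa\|_{L^2}\le\tfrac12\cdot48\cdot68\,\varepsilon\delta .$$

The definition of $\kappa$ and the Schwarz inequality then give

$$k*\kappa=\beta*q-k*\bar m-(q-\bar m),\qquad \int_0^1|\dot\kappa|\,dt\le6000\,\varepsilon\delta .\tag{20}$$

*Third, we establish a positivity property of $k$.* For any continuous $f$, with $Z=k*f$ and $\eta\ge\mu$,

$$\int_0^te^{-2\eta\tau}f\dot Z\,d\tau\ \ge\ \tfrac12e^{-2\eta t}Z(t)^2 .\tag{21}$$

Indeed, Eq. (13) gives $Z=\int F_\xi\,dP$, where $\ddot F_\xi+(\xi^2-\mu^2)F_\xi=f$ with zero initial data. Put $F_\xi=e^{\eta\tau}\phi$. Integration by parts gives

$$\int_0^te^{-2\eta\tau}f\dot F_\xi\,d\tau=\tfrac12\left[(\dot\phi+\eta\phi)^2+(\xi^2-\mu^2)\phi^2\right]_{\tau=t}+\eta^2\phi(t)^2+\eta\int_0^t\left[\dot\phi^2+(\eta^2+\xi^2-\mu^2)\phi^2\right]d\tau .$$

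The right side is at least $\xi^2\phi(t)^2/2$. Integrating over $dP$ and using $Z^2\le\int\xi^2F_\xi^2\,dP$, which follows from the Schwarz inequality and Eq. (13), we get Eq. (21).

*Fourth, we compare $u$ with $\bar u$.* Put $v=u-\bar u$ and $Z=Y-(q-\bar m)$. By Eqs. (11), (14) and (20),

$$\dot v=\alpha e^{-\nu t}\dot Z,\qquad Z=k*[\kappa-(m-\bar m)] .$$

Let $x=u/\bar u$ and $W=x-1-\ln x\ge0$. Since $\dot{\bar u}\ge0$,

$$\dot W=(m-\bar m)\,\dot v-\frac{(x-1)^2}{x\bar u}\,\dot{\bar u}\ \le\ (m-\bar m)\,\dot v .$$

Apply Eq. (21) with $\eta=\mu+\nu/2$, and use $\int_0^te^{-2\mu\tau}\dot W\,d\tau\ge e^{-2\mu t}W(t)$. With $v_*=\max_{[0,1]}|v|$, we find

$$e^{-2\mu t}W+\frac\alpha2e^{-2\eta t}Z^2\ \le\ \int_0^te^{-2\mu\tau}\kappa\,\dot v\,d\tau\ \le\ 12000\,\varepsilon\delta\,v_* .\tag{22}$$

The last step is an integration by parts together with Eq. (20).

Each term on the left gives a bound on $v_*$. From $v=\alpha[e^{-\nu t}Z+\nu\int_0^te^{-\nu\tau}Z\,d\tau]$ we have $v_*\le\alpha\max|Z|$. The second term of Eq. (22) therefore gives

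$$v_*\le24000\,e^3\alpha\varepsilon\delta\le5\cdot10^5\,\alpha\varepsilon\delta .$$

Next, $W\ge(x-1)^2/[2\max(1,x)]\ge v^2/[2.1(1+|v|)]$. The first term of Eq. (22) therefore gives $v_*\le1.9\cdot10^5\,\varepsilon\delta\,(1+v_*)$, and so

$$v_*\le5\cdot10^5\,\varepsilon\delta\le1/2 .$$

Finally, $|n-\bar n|=|v|/u\bar u\le2v_*$, which proves Eq. (17).

Up to the error (17), the sample thus loses at most $(R/d)\,Q$ particles, however large $g$ may be. It responds like a grounded conductor of capacitance $R$ placed near a charge $Q$.

For a numerical illustration we take the parameters of Ref. [3]: density $2.69\times10^{19}\,{\rm cm}^{-3}$, production rate $10^8\,{\rm s}^{-1}$, $T=10^6$ s and $V/d=100\,{\rm cm}^2$, where $V$ is the sample volume. We realize them by a ball with $V=10^4\,{\rm cm}^3$ at $d=100$ cm. The beam is switched on smoothly within $100$ s, with $\theta=1$ s. Then

$$N\simeq2.7\times10^{23},\quad R\simeq11\ {\rm cm},\quad \alpha\simeq1.3\times10^{46}\,\frac{g^2\lambda w_0}{\rm cm},\quad \varepsilon=4.2\times10^{-11},\quad \delta\simeq4\times10^{-9}.$$

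The values $g^2\lambda w_0=10^{-40}$ to $10^{-38}$ cm correspond to $\alpha\sim10^6$ to $10^8$. For every $\lambda\ge1.5\times10^{16}$ cm, which includes the cosmological option of Ref. [3], Eqs. (14) and (17) give

$$|1-n(t)|<4.3\times10^{-11}\qquad\text{for all } g \text{ and } 0\le t\le T.\tag{23}$$

Hence a null result at the level $10^{-2}$ to $10^{-4}$ puts no bound on $g$ in this range of $\lambda$. In particular, the estimate $g^2\lesssim10^{-66}$ to $10^{-68}$ of Ref. [3] does not follow from it.

### *(iii) Runaway of the norm*

We keep the same sample but drop the restrictions $\mu T\le1$ and (16). We take the covariant width, $\nu=0$, and assume that $Q\not\equiv0$ and $R<d$. The last condition holds for any uniform ball with the target outside it. With $y=u-1$, Eq. (11) becomes

$$y/\alpha=\beta*q-k*m,\qquad\text{and}\qquad y-m=u+1/u-2\ge0 .\tag{24}$$

As $t\to\infty$, Eq. (3) gives $k\sim R\,h$ and $\beta\sim d\,h$, where

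$$h(t)=\sqrt{\mu/2\pi}\;t^{-3/2}e^{\mu t}.$$

Since $t\le(1+\tau)(1+t-\tau)$ for $0\le\tau\le t$, the ratios $k(t-\tau)/h(t)$ and $\beta(t-\tau)/h(t)$ are bounded by $Ce^{-\mu\tau}(1+\tau)^{3/2}$. By dominated convergence, every polynomially bounded $f$ satisfies

$$(k*f)/h\to R\hat f(\mu),\qquad(\beta*f)/h\to d\hat f(\mu).\tag{25}$$

We do not yet know that $n$ is bounded. However, $n>0$, so Fatou's lemma applies to $k*n$ in $-k*m=k*n-k*1$. It gives

$$\liminf_{t\to\infty}\frac{y}{\alpha h}\ \ge\ A\equiv d\,\hat q(\mu)-R\,\hat m(\mu),$$

where $A=+\infty$ if $\hat n(\mu)=\infty$. In that case we would have $y\to\infty$ and $n\to0$, which contradicts $\hat n(\mu)=\infty$. So $\hat n(\mu)$ is finite.

We may therefore transform Eq. (24) at $z=\mu$. By Eq. (12),

$$\hat q(\mu)-\hat m(\mu)=\hat y(\mu)/\alpha\ge\hat m(\mu)/\alpha .$$

Thus $\hat m(\mu)\le\alpha\hat q(\mu)/(1+\alpha)$, and $A\ge(d-R)\,\hat q(\mu)>0$. It follows that $y\to\infty$. Then $n$ is bounded, and Eq. (25) applies to $m$. We conclude that *for every $g>0$*

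$$n(t)\sim\frac1{\alpha A}\sqrt{\frac{2\pi}\mu}\;t^{3/2}e^{-\mu t},\qquad \lim_{t\to\infty}\frac1t\int_0^t\Gamma\,d\tau=\frac1{4\lambda}.\tag{26}$$

The limiting mean width does not contain $g$. The result holds even if the accelerator runs only for a short time. The feedback can reduce the amplitude of the growing mode, but it cannot cancel it.

To constrain $g$ we need a finite-time version of this result. Suppose only that $1/2\le n\le2$ on $[0,T]$, so that $|m|\le1$ and $|y|\le1$ there. Let a subscript $T$ denote truncation to $[0,T]$, and define

$$E(\zeta)=B(\zeta)\,\hat q_T(z)-K(\zeta)\,\hat m_T(z)-\hat y_T(z)/\alpha,\qquad z=\sqrt{\mu^2+\zeta^2}.\tag{27}$$

The truncated transforms are entire, and ${\rm Re}\,z\ge0$ for $|\zeta|\le\mu$. Hence $E$ is analytic in this disc, continuous up to its boundary, and bounded by

$$M=Te^{\mu D}\,[1+q(T)+1/\alpha].$$

On the arc $\zeta=\mu e^{i\vartheta}$ with $|\vartheta|\le\pi/6$, we have ${\rm Re}\,z=\mu\sqrt{\cos\vartheta\,(1+\cos\vartheta)}\ge1.27\mu$. There Eq. (24) gives

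$$E=\int_T^\infty e^{-zt}\,(\beta*q_T-k*m_T)\,dt .$$

Since $\hat k(\mu)=\hat\beta(\mu)=1$, it follows that $|E|\le Me^{-0.27\mu T}$ on the arc.

We now use the two-constants theorem [9]. It states that an analytic function bounded by $M$ in a disc, and by $Me^{-a}$ on a boundary arc, is bounded by $Me^{-a\Omega}$ at points where the arc has harmonic measure $\Omega$. For $|\zeta|\le\mu/20$ the Poisson kernel gives $\Omega\ge\frac16\cdot\frac{19}{21}$, so $0.27\,\Omega>1/25$. Together with Cauchy's estimate this yields

$$|E(0)|\le Me^{-\mu T/25},\qquad |E'(0)|\le(20/\mu)\,Me^{-\mu T/25}.$$

On the other hand, $z$ is even in $\zeta$. So Eq. (12) gives, with all transforms taken at $z=\mu$,

$$E(0)=\hat q_T-\hat m_T-\hat y_T/\alpha,\qquad E'(0)=-d\,\hat q_T+R\,\hat m_T .$$

Because $\hat y_T\ge\hat m_T$ and $\hat q_T\ge0$, the first relation implies $\hat m_T\le\hat q_T+|E(0)|$. The second then implies $(d-R)\hat q_T\le R|E(0)|+|E'(0)|$. Thus *the particle number can stay within a factor of two of $N$ up to time $T$ only if*

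$$1+q(T)+\frac1\alpha\ \ge\ \frac{d-R}{(R+40\lambda)\,T}\;\exp\!\left(\frac{T}{50\lambda}-\frac D{2\lambda}\right)\int_0^Te^{-t/2\lambda}\,q(t)\,dt .\tag{28}$$

Return to the numerical example, now with $\lambda\le10^{12}$ cm, so that $\Lambda\equiv T/\lambda\gtrsim3\times10^4$. With $t_1=100$ s we have $q(t)\ge4.1\times10^{-11}(t-t_1)/T$. The integral in Eq. (28) is then at least $8\times10^{-11}\,T\Lambda^{-2}e^{-t_1/2\lambda}$. The right side of Eq. (28) therefore exceeds $10^{-22}\Lambda^{-2}e^{\Lambda/51}$, which is larger than $2e^{\Lambda/60}$. Hence $\alpha\le e^{-\Lambda/60}$, that is,

$$g^2\lambda<10^{-46}\ {\rm cm}\times\exp\!\left(-\frac{5\times10^{14}\ {\rm cm}}{\lambda}\right),\qquad\lambda\le10^{12}\ {\rm cm}.\tag{29}$$

At $\lambda=10^{12}$ cm this reads $g^2\lambda\lesssim10^{-263}$ cm, in place of $10^{-38}$ to $10^{-40}$ cm. For the Planck-length option, $\lambda\sim10^{-33}$ cm, it gives $g^2<\exp(-4\times10^{47})$, in place of the estimate $g^2\lesssim10^{-5}$ to $10^{-7}$ of Ref. [3].

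### *(iv) The later variant of the model*

In Ref. [4] the field equation and the width are

$$(\partial_t^2-\triangle-\mu^2)\chi=g\lambda^2(\partial\cdot j+\sigma_{\rm ex}),\qquad \Gamma=g\int d^3r\,(\partial\cdot j)\,\chi,$$

now with $\mu=1/\lambda$. The detector there must itself emit particles, at some rate $1/\tau_D$. Near a source of rate $1/\tau_S$, its lowest-order width for $\lambda\gg d$ is $g^2\lambda^2/4\pi\tau_D\tau_Sd$, which grows without limit with $g$.

We model the detector by the static density $\rho$ of example (ii), with $\partial\cdot j^{(0)}=\gamma\rho$ and $\gamma=1/N\tau_D>0$. This means that emission is uniform over its particles and that the density of the outgoing quanta is neglected.

Then $\partial\cdot j=S\rho$, with $S=\dot n+\gamma n$. Put $X=2g\langle\rho,\chi\rangle$ and, in this example, $\alpha=g^2\lambda^2N^2/2\pi R$. Since $2\Gamma=SX$ and $\dot n=-2\Gamma n$, the exact equations are

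$$S\,(1+nX)=\gamma n,\qquad X=\alpha\,(\beta*\dot q+k*S),\qquad \dot n=S-\gamma n .\tag{30}$$

For a continuous solution, the first equation shows that $1+nX$ never vanishes. It equals 1 initially, so $S>0$. The kernels are nonnegative, so $X\ge0$. We may therefore replace $X$ by $\max(X,0)$ in the first equation.

The resulting Volterra system is locally uniquely solvable by contraction. Its solutions obey $e^{-\gamma t}\le n\le1$ and $0<S\le\gamma$, so they are global. Moreover,

$$2\Gamma=\frac{\gamma\,nX}{1+nX},\qquad \dot u=\frac{\gamma Xu}{u+X}.\tag{31}$$

Since $S$ and $\dot q$ are bounded and $S>0$, Eq. (25) shows that $X/h$ tends to a positive constant. From $\dot u\le\gamma\min(u,X)$ we get $\limsup t^{-1}\ln u\le\min(\gamma,\mu)$.

For the opposite inequality, take $0<a<\min(\gamma,\mu)$. Choose $t_2\ge0$ so that $ae^{at}\le(\gamma-a)X$ for $t\ge t_2$. Then $e^{a(t-t_2)}$ is a subsolution of the second equation (31), and $u(t_2)\ge1$. So $u\ge e^{a(t-t_2)}$ for $t\ge t_2$. Hence, *for every $g>0$,*

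$$0\le\Gamma(t)<\frac1{2N\tau_D},\qquad \lim_{t\to\infty}\frac1t\int_0^t\Gamma\,d\tau=\frac12\min\left(\frac1{N\tau_D},\ \frac1\lambda\right).\tag{32}$$

In this variant, too, neither the ceiling of the width nor its limiting mean value depends on the coupling.

To conclude, the exact equations split the single lowest-order estimate of Ref. [3] into two regimes. For $\lambda\ge T/2$ the particle loss obeys the screened law (14), with the uniform error bound (17). For $\lambda\ll T$ the covariant model is subject to the exponential constraint (28). In the numerical example this leaves a window, $10^{12}\ {\rm cm}<\lambda<1.5\times10^{16}$ cm, in which Eqs. (11) and (28) remain valid but we have not extracted a sharp estimate. Like the estimate of Ref. [3], the bound (29) is conditional on a hypothetical null result for an isolated sample; no experimental data have been analyzed here.
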